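\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=32mm,right=32mm,bottom=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Focusing Gibbs measure at the optimal mass]
{A short proof of integrability at the optimal mass threshold
for the focusing Gibbs measure on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh, Sosoe, and Tolomeo (2022) proved that the Gibbs measure of the focusing quintic
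nonlinear Schr\"odinger equation on the circle is normalizable for every mass cutoff
up to and including the mass of the ground state. We give a short proof of their
theorem. An averaging argument reduces the problem to Brownian motion on half of the
circle, where it is solved by an explicit exponential supermartingale. The proof
involves no concentration compactness, no coordinates near the soliton manifold, and
no spectral analysis, and it does not use the Gagliardo--Nirenberg--Sobolev inequality.

We also give brief proofs of the divergence above the threshold and of the companion
theorem of Oh, Sosoe, and Tolomeo for radial functions on the unit disc.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Focusing Gibbs measures with a mass cutoff}

The focusing nonlinear Schr\"odinger equation
$i\partial_t u+\Delta u+|u|^{p-2}u=0$ has the Hamiltonian
\begin{equation}\label{ham}
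H(u)=\frac12\int|\nabla u|^2\dd x-\frac1p\int|u|^p\dd x .
\end{equation}
For $p>2$, the formal Gibbs measure $e^{-H(u)}\dd u$ has infinite total mass.
Lebowitz, Rose, and Speer \cite{LRS} therefore restricted it to a ball
$\{\|u\|_{L^2}\le K\}$, which the flow preserves. The values of $K$ for which this
restriction can be normalized on $\T=\R/\Z$ were determined completely by Oh, Sosoe,
and Tolomeo \cite{OST}. The purpose of this paper is to give an elementary proof of
their result.

Our functions take values in $\R^N$, with $N=2$ in the complex-valued case and $N=1$
in the real-valued case. Let $\{\xi_n\}_{n\in\Z}$ be independent centered Gaussian
vectors in $\R^N$ with identity covariance. Set $\phi_0=1$, and
$\phi_n=\sqrt2\cos(2\pi nx)$, $\phi_{-n}=\sqrt2\sin(2\pi nx)$ for $n\ge1$.
We write $\mu_0$ and $\mu$ for the laws of the mean-zero Brownian loop and of the
Ornstein--Uhlenbeck loop, given respectively by
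\begin{equation}\label{loops}
u=\sum_{n\ne0}\frac{\xi_n}{2\pi|n|}\,\phi_n
\qquad\text{and}\qquad
u=\sum_{n\in\Z}\frac{\xi_n}{\sqrt{1+4\pi^2n^2}}\,\phi_n .
\end{equation}
They are translation invariant measures on $C(\T;\R^N)$, with formal densities
$e^{-\frac12\|u'\|_{L^2}^2}$ and $e^{-\frac12\|u\|_{H^1}^2}$.
From now on, $\nu$ stands for either of them, and
\[
Z_{p,K}=\E_\nu\Big[e^{\frac1p\int_\T|u|^p\dd x},\ \|u\|_{L^2(\T)}\le K\Big]
\]
is the partition function. The threshold is expressed through the ground state
$Q(x)=6^{1/4}\cosh^{-1/2}(2\sqrt2\,x)$, which solves $Q''+Q^5=2Q$ and optimizes the
Gagliardo--Nirenberg--Sobolev (GNS) inequality on $\R$. We only need the values
\begin{equation}\label{Qvalues}
\|Q\|_{L^2(\R)}^2=\|Q'\|_{L^2(\R)}^2=\tfrac13\|Q\|_{L^6(\R)}^6=\tfrac{\sqrt3}{2}\pi .
\end{equation}

\begin{theorem}\label{THM:T}
Let $K>0$.
\begin{itemize}
\item[\textup{(i)}] \textup{(subcritical case)} For $2<p<6$, we have $Z_{p,K}<\infty$.
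\item[\textup{(ii)}] \textup{(critical case)} The partition function $Z_{6,K}$ is finite
for $K<\|Q\|_{L^2(\R)}$ and infinite for $K>\|Q\|_{L^2(\R)}$.
\end{itemize}
\end{theorem}

This statement, and the proof of the divergence, go back to \cite{LRS}. The path space
argument for finiteness given there treats free Brownian motion and leaves a gap in the
periodic case; see \cite{CFL,OST}. Bourgain \cite{Bo} used Fourier series to prove (i),
as well as finiteness for $p=6$ and small $K$. The full range $K<\|Q\|_{L^2(\R)}$ was
reached in \cite{OST}. A variational proof can be found in \cite{LW}.

\begin{remark}\label{REM:norm}
The variances in \eqref{loops} are the ones dictated by the density $e^{-H}$, on which
the computations in \cite{OST} are based. If the real and imaginary parts of the
complex Gaussian coefficients are given variance $\frac12$, as in a footnote of
\cite{OST}, then the field is divided by $\sqrt2$, which can only raise the threshold.
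Every finiteness assertion of this paper remains true under that convention: apply
\eqref{main} and \eqref{discbound} below with $\sqrt2K$ in place of $K$.
\end{remark}

There is a parallel result on the unit disc $\D\subset\R^2$. Let $\{e_n\}_{n\ge1}$ be
the $L^2$-normalized radial Dirichlet eigenfunctions of $-\Delta$ on $\D$, with
eigenvalues $z_n^2$, and put
\begin{equation}\label{disc}
v=\sum_{n\ge1}\frac{\xi_n}{z_n}\,e_n,\qquad
\widetilde Z_{p,K}=\E\Big[e^{\frac1p\int_\D|v|^p\dd x},\ \|v\|_{L^2(\D)}\le K\Big].
\end{equation}
Let $R$ be the positive radial ground state of $\Delta R+R^3=R$ on $\R^2$. It satisfies
$\|R\|_{L^4}^4=2\|\nabla R\|_{L^2}^2$.

\begin{theorem}\label{THM:D}
Let $K>0$.
\begin{itemize}
\item[\textup{(i)}] \textup{(subcritical case)} For $2<p<4$, we have
$\widetilde Z_{p,K}<\infty$.
\item[\textup{(ii)}] \textup{(critical case)} The partition function
$\widetilde Z_{4,K}$ is finite for $K<\|R\|_{L^2(\R^2)}$ and infinite for
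$K>\|R\|_{L^2(\R^2)}$.
\end{itemize}
\end{theorem}

Tzvetkov \cite{Tz} proved (i). Bourgain and Bulut \cite{BB} treated small and large $K$
in (ii), and the sharp form is \cite[Theorem 1.3]{OST}.

\subsection{Integrability at the threshold}

Theorem \ref{THM:T} leaves out the value $K=\|Q\|_{L^2(\R)}$. At this mass, arbitrarily
concentrated copies of $Q$ have zero energy, so the Hamiltonian is no longer coercive.
The question of normalizability was raised in \cite{LRS} and settled in
\cite[Theorem~1.4]{OST}, the main result of that paper. We prove it in the following
form.

\begin{theorem}\label{THM:main}
There is an absolute constant $C$ such that, for every $K>0$,
\begin{equation}\label{main}
\E_\nu\bigg[\exp\bigg(\frac{\pi^2}{8K^4}\int_\T|u|^6\dd x\bigg),\
\|u\|_{L^2(\T)}\le K\bigg]\le CK^Ne^{64\pi^2K^2}.
\end{equation}
In particular, $Z_{6,K}<\infty$ for $K=\|Q\|_{L^2(\R)}$.
\end{theorem}

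The second assertion follows from the first, since $\frac{\pi^2}{8K^4}=\frac16$ at
$K=\|Q\|_{L^2(\R)}$ by \eqref{Qvalues}.

The proof in \cite{OST} first uses a profile decomposition to localize the problem near
the manifold of solitons. It then builds normal coordinates there, changes variables in
the Gaussian measure, and estimates a determinant through the spectrum of the
linearized operator. The later works known to us that reach the threshold keep this
scheme. Xian \cite{X} adapted it to the disc, H\"ofer and Nikov \cite{HN} obtained
Orlicz integrability of the density, and Zhang, Zhao, and Zong \cite{ZZZ} obtained
sharp tail and regularity results. We do not reprove these extensions.

Our proof of Theorem \ref{THM:main} never compares $u$ with a soliton. It has three
steps.

\begin{enumerate}
\item For Brownian motion on an interval, It\^o's formula gives an exponential bound on
$\int|u|^6$ with the sharp constant, provided that the path is small at the two
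endpoints (Lemma \ref{LEM:mart}).

\smallskip
\item For any loop, at least a quarter of all half circles have small endpoint values
and carry at least as large a fraction of $\int|u|^6$ as of $\int|u|^2$
(Lemma \ref{LEM:cut}). By translation invariance, we may work on $[0,\frac12]$. There
the loop is dominated by Brownian motion started from Lebesgue measure
(Lemma \ref{LEM:dom}).

\smallskip
\item We decompose according to the mass $sK^2$ of the half circle, $0<s<1$.
Discarding the other half multiplies the coupling constant by $s^{-1}$, whereas the
critical coupling constant at the reduced mass is larger by the factor $s^{-2}$. This
margin lets us apply Step~(1) with a bound that is uniform in $s$. The admissible
starting points fill a ball whose volume is of order $(s(1-s))^{N/4}$, and this makes
the sum converge.
\end{enumerate}

\begin{remark}
Step (1) combines known ideas. Benguria and Loss \cite[Section 2]{BL} proved the sharp
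GNS inequality on $\R$ by taking $\int_{-\infty}^x|u|^2$ as the independent variable,
which makes the problem quadratic in $|u|^2$. The probabilistic counterpart is that a
power of a Bessel process is a time-changed Bessel process \cite{BY}. Quadratic
functionals of Bessel processes are classically computed by exponential martingales
built from a Riccati equation \cite{PY}; see \cite[Chapter XI]{RY} for both facts.
Our supermartingale is the one that these ideas suggest, and we verify it directly.
Splitting according to the size of a random normalization, as in Step (3), is a standard
device for self-normalized processes \cite{PLS}. To our knowledge, the reduction in
Step (2) and the use of these tools at the mass threshold are new.
\end{remark}

\subsection{Notations}

For an event $A$, we abbreviate $\E[F\mathbf 1_A]$ to $\E[F,A]$. Under $\E_z$, the
process $B$ is a standard Brownian motion in $\R^N$ with $B_0=z$. The Lebesgue measure
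of a set $S$ is $|S|$, and $X\lesssim Y$ means $X\le CY$ with an absolute constant $C$.

Sections \ref{SEC:mart} and \ref{SEC:opt} contain the whole proof of
Theorem \ref{THM:main}. Theorems \ref{THM:T} and \ref{THM:D} are proved afterwards:
finiteness in Section \ref{SEC:below} and divergence in Section \ref{SEC:above}.

\section{An exponential estimate for Brownian motion}\label{SEC:mart}

To motivate the next lemma, let $f$ be smooth, and let $\theta$ take values in $(0,\pi)$
and satisfy $\theta'=\omega|f|^2$ for a constant $\omega>0$. Then
\[
\frac12|f'|^2-\frac{\omega^2}{8}|f|^6
=\frac12\Big|f'-\frac\omega2\cot\theta\,|f|^2f\Big|^2
+\Big(\frac\omega8\cot\theta\,|f|^4\Big)'.
\]
Such a $\theta$ exists whenever $\omega\|f\|_{L^2}^2<\pi$, so integrating this identity
for compactly supported $f$ gives the sharp GNS inequality. We carry out the same
computation along a Brownian path.

\begin{lemma}\label{LEM:mart}
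Let $T,\omega,A>0$ and $0<r<1$. Let $\Omega$ be the event that
\begin{equation}\label{event}
\pi r^2\le\omega\int_0^T|B_t|^2\dd t<\pi r
\qquad\text{and}\qquad
\omega\big(|B_0|^4+|B_T|^4\big)\le4\pi A(1-r).
\end{equation}
Then, for every $z\in\R^N$,
\[
\E_z\bigg[\exp\bigg(\frac{\omega^2}{8}\int_0^T|B_t|^6\dd t\bigg),\ \Omega\bigg]
\le(2\pi)^{\frac{N+2}{4}}e^{A}.
\]
\end{lemma}

\begin{proof}
Set
\[
\alpha=\frac\pi2(1-r),\qquad
\theta_t=\alpha+\omega\int_0^t|B_s|^2\dd s,\qquad
\tau=T\wedge\inf\{t:\theta_t=\pi-\alpha\}.
\]
For $t\le\tau$ we have $\theta_t\in[\alpha,\pi-\alpha]$, and we define
\[
\Phi_t=\frac\omega8\cot\theta_t\,|B_t|^4-\frac{N+2}{4}\log\sin\theta_t,
\qquad
Y_t=\frac\omega2\cot\theta_t\,|B_t|^2B_t .
\]
Since $\nabla|y|^4=4|y|^2y$ and $\Delta|y|^4=4(N+2)|y|^2$, It\^o's formula gives
\begin{align*}
\mathrm d\Big(\frac\omega8\cot\theta_t\,|B_t|^4\Big)
&=Y_t\cdot\mathrm dB_t+\frac{N+2}{4}\,\omega\cot\theta_t\,|B_t|^2\dd t\\
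&\quad-\frac{\omega^2}{8}(1+\cot^2\theta_t)|B_t|^6\dd t .
\end{align*}
The second term on the right is the differential of $\frac{N+2}{4}\log\sin\theta_t$,
and $\frac{\omega^2}8\cot^2\theta_t\,|B_t|^6=\frac12|Y_t|^2$. Hence
\[
\Phi_\tau-\Phi_0+\frac{\omega^2}{8}\int_0^\tau|B_t|^6\dd t
=\int_0^\tau Y_t\cdot\mathrm dB_t-\frac12\int_0^\tau|Y_t|^2\dd t .
\]
A stochastic exponential is a positive local martingale, and thus a supermartingale.
Therefore
\begin{equation}\label{super}
\E_z\bigg[\exp\bigg(\Phi_\tau-\Phi_0
+\frac{\omega^2}{8}\int_0^\tau|B_t|^6\dd t\bigg)\bigg]\le1 .
\end{equation}

On $\Omega$ we have $\theta_T<\alpha+\pi r=\pi-\alpha$, so that $\tau=T$. Moreover,
\[
|\cot\theta_T|\le\cot\theta_0\le\frac1\alpha=\frac{2}{\pi(1-r)},
\qquad
\frac{\sin\theta_T}{\sin\theta_0}\le\frac{\pi-\theta_T}{2\alpha/\pi}
\le\frac{\pi(1-r^2)}{1-r}\le2\pi .
\]
Together with the second condition in \eqref{event}, this shows that
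$\Phi_0-\Phi_T\le A+\frac{N+2}{4}\log(2\pi)$ on $\Omega$. The lemma now follows from
\eqref{super}.
\end{proof}

\section{Integrability at the optimal mass}\label{SEC:opt}

Fix $K>0$. For $f\in C([0,\frac12];\R^N)$, write $M(f)=\int_0^{1/2}|f|^2\dd x$. We call
$f$ \emph{admissible} if
\begin{equation}\label{adm}
0<M(f)<K^2\qquad\text{and}\qquad
|f(0)|^2+|f(\tfrac12)|^2\le8\pi\sqrt{M(f)\big(K^2-M(f)\big)} .
\end{equation}
We set
\begin{equation}\label{Gdef}
G(f)=\exp\bigg(\frac{\pi^2}{8K^2M(f)}\int_0^{1/2}|f|^6\dd x\bigg)
\end{equation}
if $f$ is admissible, and $G(f)=0$ otherwise. Functionals of paths on $[0,\frac12]$ are
applied to longer paths by restriction.

\subsection{Choice of a half circle}

The following lemma is deterministic.

\begin{lemma}\label{LEM:cut}
Suppose that $u\in C(\T;\R^N)$ does not vanish identically on any interval and that
$\|u\|_{L^2(\T)}\le K$. Then
\[
\exp\bigg(\frac{\pi^2}{8K^4}\int_\T|u|^6\dd x\bigg)
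\le4\int_\T G\big(u(x+\cdot)\big)\dd x .
\]
\end{lemma}

\begin{proof}
For $x\in\T$, let $\bar x=x+\frac12$ be the antipodal point, and put
\[
m(x)=\int_x^{x+\frac12}|u|^2\dd y,\qquad
V(x)=\int_x^{x+\frac12}|u|^6\dd y,\qquad
w(x)=\sqrt{m(x)m(\bar x)} .
\]
By assumption, $m>0$ and $m(x)+m(\bar x)\le K^2$.

For $0<x<\frac12$, let $g(x)=\int_0^x|u|^2\dd y$. The half circle starting at $\bar x$
contains $[0,x]$, and the one starting at $x$ contains $[x,\frac12]$. Thus
$m(\bar x)\ge g(x)$ and $m(x)\ge m(0)-g(x)$, and so
\[
\int_0^{1/2}\frac{|u(x)|^2}{w(x)}\dd x
\le\int_0^{1/2}\frac{g'(x)\dd x}{\sqrt{g(x)\,(m(0)-g(x))}}
=\int_0^1\frac{\mathrm ds}{\sqrt{s(1-s)}}=\pi .
\]
The same bound holds on $[\frac12,1]$. Since $w(\bar x)=w(x)$, we obtain
\[
\int_\T\frac{|u(x)|^2+|u(\bar x)|^2}{w(x)}\dd x\le4\pi .
\]
By Markov's inequality, the set $S_0=\{x:|u(x)|^2+|u(\bar x)|^2\le8\pi w(x)\}$ has
measure at least $\frac12$. It is invariant under $x\mapsto\bar x$, and at least one
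point of each antipodal pair in $S_0$ belongs to
\[
S=\bigg\{x\in S_0:\ \frac{V(x)}{m(x)}\ge\frac{V(\bar x)}{m(\bar x)}\bigg\}.
\]
Hence $|S|\ge\frac14$.

Let $x\in S$. Then $u(x+\cdot)$ is admissible, because $x\in S_0$ and
$0<m(\bar x)\le K^2-m(x)$. Also,
\[
\int_\T|u|^6\dd y=V(x)+V(\bar x)\le\frac{V(x)}{m(x)}\big(m(x)+m(\bar x)\big)
\le K^2\,\frac{V(x)}{m(x)} .
\]
Therefore $G(u(x+\cdot))\ge\exp\big(\frac{\pi^2}{8K^4}\int_\T|u|^6\dd y\big)$ for all
$x\in S$. Integrating over $S$ proves the lemma.
\end{proof}

\subsection{Comparison with Brownian motion}

On a half circle, periodicity and the mean-zero condition cost only a constant factor.

\begin{lemma}\label{LEM:dom}
For $\nu\in\{\mu_0,\mu\}$ and every Borel function $F\ge0$ on $C([0,\frac12];\R^N)$,
\[
\E_\nu[F(u)]\lesssim\int_{\R^N}\E_z[F(B)]\dd z .
\]
\end{lemma}

\begin{proof}
Let $b$ be a standard Brownian bridge in $\R^N$ on $[0,1]$, from $0$ to $0$. By the
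Markov property, the law of $b|_{[0,1/2]}$ has density
$2^{N/2}e^{-|B_{1/2}|^2}\le2^{N/2}$ with respect to Wiener measure. It is therefore
enough to show that
\begin{equation}\label{bridge}
\E_\nu[F(u)]\lesssim\int_{\R^N}\E[F(z+b)]\dd z .
\end{equation}
Set $\zeta=-\int_0^1b\dd x$. Then $\zeta+b$ has law $\mu_0$. Indeed, if
$b(x)=W_x-xW_1$ for a Brownian motion $W$ started at $0$, integration by parts gives
$\int_0^1b\,\phi_n\dd x=-(2\pi n)^{-1}\int_0^1\phi_{-n}\dd W$ for $n\ne0$.

\smallskip\noindent
$\bullet$ \textbf{Case 1:} $\nu=\mu_0$. Conditionally on $b|_{[0,1/2]}$, the path
$b|_{[1/2,1]}$ is a Brownian bridge of duration $\frac12$. So $\zeta$ is conditionally
Gaussian with covariance $\frac1{12}(\frac12)^3\,\mathrm{Id}$, and its conditional
density is at most $(48/\pi)^{N/2}$. Since $F(z+b)$ depends only on $z$ and
$b|_{[0,1/2]}$, this gives \eqref{bridge}.

\smallskip\noindent
$\bullet$ \textbf{Case 2:} $\nu=\mu$. Weighting a centered Gaussian variable $y$ of
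variance $(2\pi n)^{-2}$ by $e^{-y^2/2}$ changes its variance to $(1+4\pi^2n^2)^{-1}$.
Applying this to each mode in \eqref{loops}, we get
\begin{align*}
\E_\mu[F(u)]
&=c\int_{\R^N}\E_{\mu_0}\Big[F(a+u)\,e^{-\frac12|a|^2-\frac12\|u\|_{L^2}^2}\Big]\dd a\\
&\le c\,\E\int_{\R^N}F(a+\zeta+b)\dd a,
\end{align*}
where $c^{-1}=(2\pi)^{N/2}\,\E_{\mu_0}[e^{-\frac12\|u\|_{L^2}^2}]>0$. The substitution
$z=a+\zeta$ gives \eqref{bridge}.
\end{proof}

\subsection{Proof of Theorem \ref{THM:main}}

Almost surely, $u$ is continuous and is nonzero at every rational point, so
Lemma \ref{LEM:cut} applies on the event $\{\|u\|_{L^2}\le K\}$. Using Tonelli's
theorem, the translation invariance of $\nu$, and Lemma \ref{LEM:dom}, we find that the
left-hand side of \eqref{main} is at most
\begin{equation}\label{reduce}
4\,\E_\nu[G(u)]\lesssim\int_{\R^N}\E_z[G(B)]\dd z .
\end{equation}

For $0<r<1$, let $\Omega_r$ be the event that $B$ is admissible and
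\[
r^4K^2\le M(B)<r^3K^2,
\]
and put $\omega=\pi/(K^2r^2)$. On $\Omega_r$, we have
\begin{equation}\label{check1}
\frac{\pi^2}{8K^2M(B)}\le\frac{\omega^2}{8}
\qquad\text{and}\qquad
\pi r^2\le\omega M(B)<\pi r,
\end{equation}
while \eqref{adm} gives
\begin{equation}\label{check2}
|B_0|^4+|B_{1/2}|^4\le64\pi^2K^4\,r^3(1-r^4)\le256\pi^2K^4\,r^2(1-r).
\end{equation}
Thus \eqref{event} holds on $\Omega_r$ with $T=\frac12$ and $A=64\pi^2K^2$. By
\eqref{Gdef}, \eqref{check1}, and Lemma~\ref{LEM:mart},
\[
\E_z[G(B),\Omega_r]\lesssim e^{64\pi^2K^2},
\]
uniformly in $z$ and $r$. By \eqref{check2}, this expectation vanishes unless
$|z|^4\le256\pi^2K^4r^2(1-r)$. Consequently,
\begin{equation}\label{piece}
\int_{\R^N}\E_z[G(B),\Omega_r]\dd z
\lesssim K^Ne^{64\pi^2K^2}\big(r^2(1-r)\big)^{N/4}.
\end{equation}

Finally, take $r_j=\exp(-(3/4)^j)$ for $j\in\Z$. Since $r_j^3=r_{j+1}^4$, the intervals
$[r_j^4,r_j^3)$ partition $(0,1)$, and so the events $\Omega_{r_j}$ cover
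$\{G(B)\ne0\}$. Using $1-e^{-y}\le y$ when $j\ge0$ and $e^{-y}\le1/y$ when $j<0$, we
have $r_j^2(1-r_j)\le(3/4)^{|j|}$. Summing \eqref{piece} yields
\[
\int_{\R^N}\E_z[G(B)]\dd z
\lesssim K^Ne^{64\pi^2K^2}\sum_{j\in\Z}\Big(\frac34\Big)^{N|j|/4}
\lesssim K^Ne^{64\pi^2K^2}.
\]
In view of \eqref{reduce}, this proves Theorem \ref{THM:main}. \qed

\section{Integrability below the threshold}\label{SEC:below}

\subsection{On the torus}

If $2<p<6$, then $\frac1p|u|^p\le\frac{\pi^2}{8K^4}|u|^6+C_{p,K}$. If
$K<\|Q\|_{L^2(\R)}$, then $\frac16<\frac{\pi^2}{8K^4}$. So both finiteness assertions of
Theorem \ref{THM:T} follow from \eqref{main}.

\subsection{On the disc}

Theorem \ref{THM:D} does not involve the threshold itself, and the usual derivation of
Gaussian large deviation bounds from isoperimetry (see \cite{Le}) is enough. We use two
classical results. The first is Weinstein's sharp GNS inequality \cite{W}:
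\begin{equation}\label{GNS}
\|h\|_{L^4}^4\le2\|R\|_{L^2(\R^2)}^{-2}\,\|h\|_{L^2}^2\,\|\nabla h\|_{L^2}^2,
\qquad h\in H^1(\R^2).
\end{equation}
The second is the following consequence of Borell's inequality \cite{Bor}; see also
\cite{Bog}. Let $X$ be a centered Gaussian vector in a separable Banach space, let $U$
be the closed unit ball of its Cameron--Martin space, and let $A_\eps$ be the closed
ball of radius $\eps>0$ about $0$ in the Banach space. Then $\PP(X\in A_\eps)>0$, and
there is $a\ge0$ such that
\begin{equation}\label{borell}
\PP(X\notin A_\eps+tU)\le e^{-\frac12(t-a)^2}\qquad\text{for all }t\ge a .
\end{equation}

For radial $h\in H_0^1(\D)$, the Cauchy--Schwarz inequality gives
$|h(x)|^2\le\frac1{2\pi}\log\frac1{|x|}\,\|\nabla h\|_{L^2}^2$. By Bessel's inequality,
$\sum_nz_n^{-2}e_n(x)^2\le\frac1{2\pi}\log\frac1{|x|}$, and the right-hand side lies in
$L^2(\D)$. Hence the series \eqref{disc} defines a centered Gaussian vector in
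$L^4(\D)$. Its Cameron--Martin space consists of the radial functions in $H_0^1(\D)$,
with the norm $\|\nabla h\|_{L^2}$.

We claim that, for $\beta>0$,
\begin{equation}\label{discbound}
\E\Big[e^{\beta\|v\|_{L^4}^4},\ \|v\|_{L^2}\le K\Big]<\infty
\qquad\text{if}\quad4\beta K^2<\|R\|_{L^2(\R^2)}^2 .
\end{equation}
Choose $\eps>0$ and $\gamma$ with
$4\beta(K+2\eps)^2\|R\|_{L^2(\R^2)}^{-2}<\gamma<1$. Suppose that $\|v\|_{L^2}\le K$ and
$v=y+h$ with $y\in A_\eps$ and $h\in tU$. Then
$\|y\|_{L^2}\le\pi^{1/4}\eps\le2\eps$, and so $\|h\|_{L^2}\le K+2\eps$. Applying
\eqref{GNS} to the extension of $h$ by zero, we get
\[
\beta\|v\|_{L^4}^4
\le\beta\Big(\eps+\big(2\|R\|_{L^2(\R^2)}^{-2}(K+2\eps)^2t^2\big)^{1/4}\Big)^4
\le\frac\gamma2t^2,
\]
once $t$ exceeds a deterministic constant. By \eqref{borell}, for all large $t$,
\[
\PP\Big(\beta\|v\|_{L^4}^4>\frac\gamma2t^2,\ \|v\|_{L^2}\le K\Big)
\le e^{-\frac12(t-a)^2}.
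\]
Since $\gamma<1$, the function $t\,e^{\frac\gamma2t^2-\frac12(t-a)^2}$ is integrable on
$(0,\infty)$, and \eqref{discbound} follows.

Taking $\beta=\frac14$ proves the finiteness in Theorem \ref{THM:D}\,(ii). For part (i),
take $\beta$ small and use $\frac1p|v|^p\le\beta|v|^4+C_{p,\beta}$.

\section{Non-integrability above the threshold}\label{SEC:above}

We follow the Cameron--Martin argument of \cite{LRS}, shortened by symmetry and Jensen's
inequality as in \cite{HN}. The two domains can be treated together. Let $(X,d,p,Q_*,Z)$
stand for $(u,1,6,Q,Z_{6,K})$ on $\T$ and for $(v,2,4,R,\widetilde Z_{4,K})$ on $\D$.
Let $\HH$ be the Cameron--Martin space of $X$, and assume that
$K>\|Q_*\|_{L^2(\R^d)}$.

Let $\eps>0$ and $h\in\HH$ satisfy $\|h\|_{L^2}\le K-\eps$, and let $\ell_h$ be the
Wiener integral of $h$ with respect to $X$. By the Cameron--Martin formula,
\[
Z\ge\E\Big[\exp\Big(\tfrac1p\|h+X\|_{L^p}^p-\ell_h-\tfrac12\|h\|_{\HH}^2\Big),\
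\|X\|_{L^2}\le\eps\Big].
\]
The event $\{\|X\|_{L^2}\le\eps\}$ has positive probability, and conditionally on it the
pair $(X,\ell_h)$ is symmetric. The integrand is a convex function of this pair, so
Jensen's inequality gives
\begin{equation}\label{lower}
Z\ge\PP\big(\|X\|_{L^2}\le\eps\big)
\exp\Big(\tfrac1p\|h\|_{L^p}^p-\tfrac12\|h\|_{\HH}^2\Big).
\end{equation}

Let $H$ be the Hamiltonian \eqref{ham} on $\R^d$. Since $H(Q_*)=0$, we have $H(cQ_*)<0$
for every $c>1$. By density, there are a real radial $f\in C_c^\infty(\R^d)$ and
$\eps>0$ with $\|f\|_{L^2}\le K-\eps$ and $H(f)<0$. For large $\lambda$, the function
$f_\lambda=\lambda^{d/2}f(\lambda\,\cdot)$ is supported in $\{|x|<\frac12\}$. On $\D$,
take $h=f_\lambda$. On $\T$, take $h=f_\lambda-\int f_\lambda\dd x$. Here the subtracted
constant is $O(\lambda^{-1/2})$, and subtracting it does not increase the $L^2$-norm. In
both cases $\|h\|_{L^2}\le K-\eps$, and
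\[
\tfrac1p\|h\|_{L^p}^p-\tfrac12\|h\|_{\HH}^2=\lambda^2\big(-H(f)+o(1)\big)
\longrightarrow\infty\qquad\text{as }\lambda\to\infty .
\]
By \eqref{lower}, $Z=\infty$. This finishes the proofs of Theorems \ref{THM:T} and
\ref{THM:D}. \qed

\end{document}
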